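\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Almost sure global well-posedness for the 3D Zakharov-Kuznetsov equation in $H^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\nn{\mathbf{n}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\supp{\mathop{\rm supp}\nolimits}
\newcommand\cro[1]{\langle #1 \rangle}

\begin{document}
\maketitle
\noindent {\bf Abstract.}\, The three-dimensional Zakharov-Kuznetsov equation $\partial_tu+\Delta\partial_xu+u\partial_xu=0$ is shown to be almost surely globally well-posed for a family of Gaussian data in $H^{-1}(\R^3)$, half a derivative below the scaling exponent. An arbitrary $L^2$ function may be added to the data. The exponent $-1$ is optimal for this family. The main tool is a smoothing estimate for the multiplication by a Gaussian free wave.

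\section{Introduction and main results}

We study real-valued solutions of the Zakharov-Kuznetsov $(ZK)$ equation
\begin{equation}\label{zk}
\left\{\begin{array}{l} u_t+\Delta u_x+uu_x=0,\\ u(0)=u_0,\end{array}\right.
\end{equation}
where $\bar x=(x,y,z)\in\R^3$. This model for ion-acoustic waves in a magnetized plasma goes back to \cite{ZK}. Smooth solutions conserve
$$\int u^2\,d\bar x\qquad\text{and}\qquad \int\Big(\frac12|\nabla u|^2-\frac16u^3\Big)d\bar x,$$
and the scaling $u\mapsto\lambda^2u(\lambda^3t,\lambda\bar x)$ leaves the $\dot H^{-1/2}(\R^3)$ norm invariant.

In dimension one, \eqref{zk} is the KdV equation, which is well-posed in $H^{-1}(\R)$ (Killip and Vi\c{s}an \cite{KV}) and ill-posed below (Molinet \cite{Mo}). In dimension two, Kinoshita \cite{Ki} obtained local well-posedness for $s>-1/4$.

In dimension three, local well-posedness in $H^s$ was proved by Linares and Saut \cite{LS} for $s>9/8$. Ribaud and Vento \cite{RV} reached $s>1$, with a flow map that is Lipschitz on bounded sets, and Molinet and Pilod \cite{MP} showed that these solutions are global. Herr and Kinoshita \cite{HK} then covered the whole subcritical range $s>-1/2$ and deduced global well-posedness in $L^2$.

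For $-1\le s<-1/2$, the theorem of \cite{RV} cannot hold for all data. Indeed, the solitary wave of speed $c\gg1$ has $H^s$ norm $\sim c^{(2s+1)/4}$, and two such waves with nearby speeds separate in a very short time, so the flow is not Lipschitz near the origin. We show that in this range the equation can still be solved, globally in time, for almost all data.

Let $W$ be a real white noise on $\R^3$, and let $P_N$, $N=1,2,4,\dots$, be the Littlewood-Paley projections. Given real functions $\rho_N$ with
\begin{equation}\label{hyp}
\sum_N\|\rho_N\|_{H^3}^2<\infty,
\end{equation}
we set
\begin{equation}\label{data}
f=\sum_Nf_N,\qquad f_N=N^{-1/2}P_N(\rho_NW).
\end{equation}
One has $\E\|f\|_{H^s}^2\sim\sum N^{2s+2}\|\rho_N\|_{L^2}^2$. Thus $f\in H^{-1}$ almost surely, and by the Gaussian zero-one law and Fernique's theorem, $f\notin H^s$ almost surely whenever this sum diverges.

Every real $\varphi\in H^{-1}$ has a randomization of this form. Denote by $Q_j$, $j\in\Z^3$, the unit cubes, fix a real $0\neq\chi\in C_0^\infty$ supported in $Q_0$, and take
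$$\rho_N=N^{-1}\sum_j\|P_N\varphi\|_{L^2(Q_j)}\,\chi(\cdot-j).$$
Then $f$ has exactly the Sobolev regularity of $\varphi$. Another example is $\rho_N=N^{1/2-\alpha}\rho$ with $\alpha>1/2$, which gives $f=a(D)(\rho W)$ with $a(\zeta)\sim\cro{\zeta}^{-\alpha}$. The value $\alpha=1$ corresponds to the regularity of the Gaussian free field.

Let $U(t)$ be the linear group. The first two Picard iterates are
$$v=U(t)f,\qquad \Psi=-\frac12\int_0^tU(t-t')\partial_x(v^2)\,dt',$$
where $\Psi$ is defined as the limit obtained by truncating the series \eqref{data}. We will see that almost surely $\Psi\in C([0,\infty),H^s)$ for all $s<-1/2$. With the Bourgain spaces of Section \ref{sec-not}, our resolution spaces are
$$\mathcal X^\sigma_T=v+\Psi+\bigcup_{b>1/2}X^{\sigma,b}_{[0,T]},\qquad \sigma>-1/2.$$
They are contained in $C([0,T],H^{-1})\cap L^2_{loc}([0,T]\times\R^3)$, so \eqref{zk} makes sense in distributions, without renormalization.

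\begin{theorem}\label{th-global}
Assume \eqref{hyp}. Almost surely, for every real $w_0\in L^2(\R^3)$ and every $T>0$, problem \eqref{zk} with $u_0=f+w_0$ has a unique solution
$$u\in\mathcal X_T^{-1/24}\subset C([0,T],H^{-1}(\R^3)).$$
The map $w_0\mapsto u$ is Lipschitz from bounded sets of $L^2$ into $C([0,T],H^{-1})$. In the latter space, $u$ is the limit as $K\to\infty$ of the smooth solutions with data $\sum_{N\le K}(f_N+P_Nw_0)$.
\end{theorem}

In particular, if $f\in H^s$ with $-1\le s<-1/2$, then $u\in C([0,\infty),H^s)$. Negative times follow from the symmetry $(t,\bar x)\mapsto(-t,-\bar x)$. Locally in time, the deterministic part may be as rough as in \cite{HK}.

\begin{theorem}\label{th-local}
Assume \eqref{hyp} and let $-1/2<\sigma<0$. Almost surely, for every $R>0$ there is $T>0$ such that \eqref{zk} with $u_0=f+w_0$, $\|w_0\|_{H^\sigma}\le R$, has a unique solution $u\in\mathcal X_T^\sigma$. On this ball, $w_0\mapsto u-v-\Psi\in C([0,T],H^\sigma)$ is Lipschitz.
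\end{theorem}

The exponent $-1$ cannot be lowered: in \eqref{hyp}, the sum cannot be replaced by a supremum.

\begin{theorem}\label{th-sharp}
Let $0\ne\rho\in C_0^\infty(\R^3)$ be real and $f_N=N^{-1/2}P_N(\rho W)$. There are dyadic numbers $N_1<N_2<\cdots$ such that the following holds almost surely. The series $\sum_if_{N_i}$ converges in $H^s$ for all $s<-1$, but the smooth solutions issued from its partial sums have no convergent subsequence in $C([0,T],H^s)$, for any $T>0$ and $s\in\R$.
\end{theorem}

Subtracting a random free wave is an idea of Bourgain \cite{Bo}. It was developed by Burq and Tzvetkov \cite{BT1}, who also combined it with an energy estimate to get global solutions \cite{BT2}. Higher iterates are subtracted in \cite{BOP2}. For $(ZK)$, the closest work we know is that of Cao-Labora \cite{CL}, who constructs local solutions for generic data in $H^s(\R\times\mathbb T)$, $s>-1/26$. The randomization \eqref{data} acts in physical space as well as in frequency, like those of \cite{Br,Sp}, and it spreads the energy over each dyadic shell, as in \cite{BL}. We use both features. We make no claim for the Wiener randomization of \cite{BOP}, nor for individual data of regularity $s\le-1/2$.

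The main estimate of the paper states that, almost surely,
\begin{equation}\label{main-est}
\|\one_{[0,T]}\partial_x(vw)\|_{X^{0-,-\frac12+}}\le C\|w\|_{X^{-\frac12-,\frac12+}}.
\end{equation}
Thus $w\mapsto\partial_x(vw)$ gains half a derivative, although $v$ is supercritical. This is a random tensor estimate in the spirit of \cite{DNY}, and we derive it from the noncommutative Khintchine inequality, as in \cite{BDNY,Ka}. It is not enough by itself, because we can only place $\Psi$ in $H^{-1/2-}$. We therefore split $\Psi$ according to the time at which it is generated. The late part is almost in $L^2$, while the early part is localized enough to satisfy \eqref{main-est} in place of $v$ and to disperse. A variant of the almost conservation argument of \cite{CKSTT} then bounds the remainder for all times.

Section \ref{sec-not} fixes the notation and recalls the results we use. Section \ref{sec-lin} contains the estimates for the linear group, and Section \ref{sec-it} those for the second iterate. The theorems are proved in Section \ref{sec-th}.

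\section{Notation}\label{sec-not}

We write $\zeta=(\xi,\eta,\mu)$, $\omega(\zeta)=\xi|\zeta|^2$ and $U(t)=e^{it\omega(D)}$. The numbers $K,L,M,N,N_i$ are dyadic and $\ge1$. From now on $T\ge1$ is fixed, and implicit constants may depend on $T$, on the exponents and on the sum in \eqref{hyp}. We write $A\lessapprox B$ if $A\le C_\gamma N^\gamma B$ for every $\gamma>0$, where $N$ is the largest frequency involved.

Let $p\in C_0^\infty$ be radial, $0\le p\le1$, with $p=1$ for $|\zeta|\le1$ and $p=0$ for $|\zeta|\ge3/2$. Set $\psi=p-p(2\cdot)$, $\psi_1=p$, $\psi_N=\psi(\cdot/N)$ for $N\ge2$, and $P_N=\psi_N(D)$. The convolution kernel of $U(t)P_N$ is $I_N(t,\bar x)$, and $v_N=U(t)f_N$. We use the pairing $(F,g)=\int Fg\,d\bar x$ and the norms
$$\|g\|_{(r)}=\sup_{\bar y}\|g\|_{L^2(B(\bar y,r))},\qquad \|\rho\|_*=\Big(\sum_j\|\rho\|_{L^\infty(Q_j)}^2\Big)^{1/2}\lesssim\|\rho\|_{H^3}.$$
The definition of white noise gives
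\begin{equation}\label{cov}
\E\|f_N\|_{L^2}^2\lesssim N^2,\qquad \E|(f_N,g)|^2=N^{-1}\|\rho_NP_Ng\|_{L^2}^2\lesssim N^{-1}\|g\|_{(1)}^2.
\end{equation}

Let $\|u\|_{X^{s,b}}=\|U(-t)u\|_{H^b_tH^s}$, and let $X^{s,b}_J$ be the space of restrictions to an interval $J$. Multiplication by $\one_J$ is uniformly bounded on $X^{s,\beta}$ for $|\beta|<1/2$. If $1/2<b<1+b'<1$, $\theta=1+b'-b$ and $J=[t_0,t_1]$ has length at most $1$, then $X^{s,b}_J\subset C(J,H^s)$ and (see \cite{GTV})
\begin{equation}\label{duh}
\Big\|U(t-t_0)\phi+\int_{t_0}^tU(t-t')G\,dt'\Big\|_{X^{s,b}_J}\lesssim\|\phi\|_{H^s}+|J|^\theta\|G\|_{X^{s,b'}}.
\end{equation}
The Kato smoothing estimate \cite[Proposition 3.1]{RV} reads
\begin{equation}\label{kato}
\|\nabla U(t)\phi\|_{L^\infty_xL^2_{yzt}}\lesssim\|\phi\|_{L^2}.
\end{equation}
It implies that $X^{-1,b}$ embeds in $L^2_{loc}(\R^4)$ for $b>1/2$.

By \cite[Theorem 3.1]{HK}, for each $s>-1/2$ there are $b\in(1/2,1)$ and $b'\in(b-1,0)$ such that
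\begin{equation}\label{HK}
\|\partial_x(u_1u_2)\|_{X^{s,b'}}\lesssim\|u_1\|_{X^{s,b}}\|u_2\|_{X^{s,b}}.
\end{equation}
The same pair works for all larger $s$, since $\cro{\zeta_1+\zeta_2}\lesssim\cro{\zeta_1}\cro{\zeta_2}$. Moreover, \eqref{HK} forces $3b'\le s-1$. To see this, take $u_1=u_2=\chi(t)U(t)\phi$, where $\widehat\chi\in C_0^\infty$, $\chi(0)=1$ and $\widehat\phi=N^{-3/2}\one_{B((N,0,0),N/10)}$. Then $|u_1|\gtrsim N^{3/2}$ for $|t|\ll N^{-3}$, $|\bar x|\ll N^{-1}$, so that $\|u_1^2\|_{L^2}\gtrsim1$. On the Fourier support of $u_1^2$ we have $\xi\sim|\zeta|\sim N$ and the modulation is $O(N^3)$. Hence $N^{1+s+3b'}\lesssim N^{2s}$.

Consequently, for every small $\eps>0$ there is a pair with
$$1/2<b<1+b'\le1/2+\eps$$
for which \eqref{HK} holds for all $s\ge-1/2+\eps$. We call such a pair \emph{$\eps$-admissible}.

We need three facts on Gaussian variables. First, all $L^q(\Omega)$ norms, $1\le q<\infty$, are equivalent on Gaussian polynomials of degree at most two. Second, if $B$ is a bounded bilinear map with values in a Banach space, $G$ a centered Gaussian vector and $G'$ an independent copy, then
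\begin{equation}\label{dec}
\E\|B(G,G)-\E B(G,G)\|^2\le4\,\E\|B(G',G)\|^2.
\end{equation}
This follows from Jensen's inequality and the identity $B(G,G)-B(G',G')=B(G_+,G_-)+B(G_-,G_+)$, where $G_\pm=(G\pm G')/\sqrt2$. Third, let $g_\nu$ be independent standard Gaussians and $2\le q<\infty$. The noncommutative Khintchine inequality (\cite{LP}, \cite[Section 9.8]{Pi}) states that, in Schatten norms,
\begin{equation}\label{nck}
\Big(\E\Big\|\sum g_\nu A_\nu\Big\|_{S^q}^2\Big)^{\frac12}\lesssim_q\Big\|\Big(\sum A_\nu^*A_\nu\Big)^{\frac12}\Big\|_{S^q}+\Big\|\Big(\sum A_\nu A_\nu^*\Big)^{\frac12}\Big\|_{S^q}.
\end{equation}

\section{Linear estimates}\label{sec-lin}

The resonance function is
$$\Phi(a,\zeta)=\omega(a+\zeta)-\omega(a)-\omega(\zeta)=a\cdot\nabla\omega(\zeta)+\zeta\cdot\nabla\omega(a).$$
Note that $\partial_\xi\omega\sim|\zeta|^2$. The Hessian $H(\zeta)$ of $\omega$ is linear in $\zeta$, with eigenvalues $2\xi$ and $4\xi\pm2|\zeta|$. At least two of them have modulus $\sim|\zeta|$, and
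\begin{equation}\label{det}
\det H(\zeta)=8\xi(4\xi^2-|\zeta|^2).
\end{equation}

For $F\in L^2$, an interval $J\subset[0,T]$, $\lambda\in\R$ and frequencies $N_2,N_3$, define an operator on $L^2(\R^3)$ by
$$\T_\lambda[F]\phi=\int_Je^{-it\lambda}U(-t)P_{N_3}\big(U(t)F\cdot U(t)P_{N_2}\phi\big)dt.$$

\begin{proposition}\label{prop-op}
Let $F=\sum g_\nu F_\nu$, where $\sum\|F_\nu\|_{L^2}^2<\infty$ and $\supp\widehat F_\nu\subset\supp\psi_{N_1}$. Let $N=\max(N_1,N_2,N_3)$ and $1\le r\le N^2$, and assume that
\begin{equation}\label{noise}
\E|(F,g)|^2\le\alpha^2\|g\|_{(r)}^2\qquad\text{for all }g\in L^2.
\end{equation}
Then, uniformly in $J$, $\lambda$ and the deterministic function $\phi$,
\begin{align}
\label{op1}\E\|\T_\lambda[F]\phi\|_{L^2}^2&\lessapprox\alpha^2r^2\frac{N_1^2}{N^3N_2}\|\phi\|_{L^2}^2,\\
\label{op2}\E\|\T_\lambda[F]\|_{L^2\to L^2}^2&\lessapprox\alpha^2r^2\frac{N_1^2}{N^3\min(N_2,N_3)}.
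\end{align}
\end{proposition}

The proof rests on two bounds for sublevel sets. Let $q$ be a real quadratic polynomial on $\R^2$ whose Hessian has both eigenvalues of modulus $\sim\kappa$. In any disc of radius $R$,
\begin{equation}\label{plane}
|\{|q|\le h\}|\lesssim h\kappa^{-1}\log(2+\kappa R^2/h).
\end{equation}
Indeed, an affine change of variables reduces $\pm q$ to $a_1^2+a_2^2+c$ or to $a_1a_2+c$. In the first case the set is an annulus or a disc. In the second, one integrates in $a_2$ first.

\begin{lemma}\label{lem-sub}
Let $q$ be a real quadratic polynomial on $\R^3$ with Hessian $\pm H(\zeta)$, $\zeta\ne0$. Then
$$|\{a\in B(a_0,R):|q(a)|\le1\}|\lesssim\frac{R^2\log(2+R^2|\zeta|)}{R|\zeta|+|\nabla q(a_0)|}.$$
\end{lemma}

\begin{proof}
If $|\nabla q(a_0)|\gg R|\zeta|$, the derivative of $q$ in the direction of $\nabla q(a_0)$ is $\sim|\nabla q(a_0)|$ on the whole ball. Otherwise, apply \eqref{plane} with $\kappa=|\zeta|$ on the planes parallel to two suitable eigenvectors.
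\end{proof}

\begin{lemma}\label{lem-res}
Let $0\ne\zeta\in\supp\psi_{N_2}$, $\lambda\in\R$ and $N=\max(N_1,N_2)$. Then
$$\int_{\supp\psi_{N_1}}\frac{\one_{|\Phi(a,\zeta)-\lambda|\le1}}{\cro{\nabla\omega(a)-\nabla\omega(\zeta)}}\,da\lessapprox\frac{N_1^2}{N^3|\zeta|}.$$
\end{lemma}

\begin{proof}
We may assume $N\gg1$. If $N_1\ll N_2$ or $N_2\ll N_1$, the denominator is $\sim N^2$. In the first case $\partial_{a_1}\Phi\sim N^2$, so the sublevel set has measure $\lesssim N_1^2/N^2$. In the second case its measure is $\lessapprox N/|\zeta|$ by Lemma \ref{lem-sub}.

Let now $N_1\sim N_2$. We rescale to $|\zeta|=1$ and decompose the denominator dyadically. It then suffices to prove, for $h\sim N^{-3}$ and $d>0$, that
$$E=\{|a|\le C:\ |\Phi(a,\zeta)-\lambda|\le h,\ |\nabla\omega(a)-\nabla\omega(\zeta)|\le d\}$$
has measure $\lessapprox hd$. For $d\ge1/20$ this follows from \eqref{plane}, so let $d<1/20$.

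Rotate around the $\xi$ axis so that $\zeta=(\xi,\eta,0)$ with $\xi\eta\ge0$. Set $\zeta_\pm=\sqrt3\xi\pm\eta$ and $a_\pm=\sqrt3a_1\pm a_2$. Then $|\zeta_+|\ge1$ and
$$(\partial_1\pm\sqrt3\partial_2)\omega(a)=a_\pm^2+a_3^2,\qquad 2\sqrt3\,\Phi=\sum_\pm\zeta_\pm(a_\pm^2+\zeta_\pm a_\pm+a_3^2).$$
On $E$, the quantities $e_\pm=a_\pm^2+a_3^2-\zeta_\pm^2$ therefore satisfy $|e_\pm|\le2d$.

Consider first the part of $E$ where $|2a_++\zeta_+|\ge1/4$. For fixed $(a_-,a_3)$, the variable $a_+$ lies in a set of measure $O(h)$. The condition $|e_-|\le2d$ confines $(a_-,a_3)$ to a set of area $O(d)$, as required.

On the rest of $E$ we have $|a_+|\le\frac58|\zeta_+|$. Hence $a_3^2\ge\frac{39}{64}-2d>\frac12$ and $\zeta_-^2\ge a_3^2-2d>\frac25$. For each sign of $a_3$ we may use $(a_+,a_-,e_+)$ as coordinates, with Jacobian $\sim1$. For fixed $e_+$, the function $2\sqrt3\,\Phi$ equals $\zeta_-(a_-^2-a_+^2)$ plus an affine function of $(a_+,a_-)$. We apply \eqref{plane} and integrate over $|e_+|\le2d$.
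\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-op}]
We may assume that the two largest frequencies are comparable. Choose a Schwartz function $\chi\ge\one_{B(0,1)}$ with $\widehat\chi$ supported in $B(0,1)$. Then $\|g\|_{(r)}^2\le\sup_{\bar y}\int\chi((\bar x-\bar y)/r)|g|^2d\bar x$, and \eqref{noise} gives
\begin{equation}\label{diag}
\E\Big|\int\widehat F(a)G(a)\,da\Big|^2\lesssim\alpha^2r^3\iint_{|a-a'|\le1/r}|G(a)||G(a')|\,da\,da'.
\end{equation}
Taking for $G$ an approximate identity, we also get $\E\|F\|_{L^2}^2\lesssim\alpha^2r^3N^3$.

On the Fourier side, the kernel of $\T_\lambda[F]$ is $\widehat F(\zeta_3-\zeta)$ times a deterministic function. This function is bounded by a multiple of
$$k(\zeta_3,\zeta)=\sum_{n\in\Z,\ |n|\lesssim N^3}\cro{\lambda+n}^{-1}\one_{|\Phi(\zeta_3-\zeta,\zeta)-n|\le1},$$
where $\zeta_3-\zeta$, $\zeta$, $\zeta_3$ are restricted to the supports of $\psi_{N_1}$, $\psi_{N_2}$, $\psi_{N_3}$. The coefficients $\cro{\lambda+n}^{-1}$ have sum $\lessapprox1$.

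Let $\varpi(\zeta)=\min(1,|\zeta|)$ and $\Lambda=\nabla\omega(\zeta_3-\zeta)-\nabla\omega(\zeta)$. We claim that, on the support of $k$,
\begin{equation}\label{inner}
\int_{B(\zeta,1/r)}\frac{k(\zeta_3,\zeta')}{\varpi(\zeta')}\,d\zeta'\lessapprox\frac1{r\cro{\Lambda}}.
\end{equation}
The function $\zeta'\mapsto\Phi(\zeta_3-\zeta',\zeta')$ is quadratic, with Hessian $-H(\zeta_3)$ and with gradient $\Lambda$ at $\zeta$. If $N_2\ge2$, then $\varpi=1$, and we use Lemma \ref{lem-sub}, or the volume of the ball when $|\Lambda|\le1$. If $N\lesssim1$, the integral is $O(r^{-2})$. If $N_2=1\ll N$, then $|\partial_{\xi'}\Phi|\sim N^2\sim\cro{\Lambda}$. We integrate first in $\xi'$, and note that the integral of $1/\min(1,|(\eta',\mu')|)$ over a disc of radius $1/r$ is $O(1/r)$. This proves \eqref{inner}.

We now apply \eqref{diag} for fixed $\zeta_3$, with the inequality
$$2|\widehat\phi(\zeta)\widehat\phi(\zeta')|\le|\widehat\phi(\zeta)|^2\frac{\varpi(\zeta)}{\varpi(\zeta')}+|\widehat\phi(\zeta')|^2\frac{\varpi(\zeta')}{\varpi(\zeta)}.$$
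Together with \eqref{inner}, this yields
$$\E\|\T_\lambda[F]\phi\|_{L^2}^2\lessapprox\alpha^2r^2\int|\widehat\phi(\zeta)|^2\varpi(\zeta)\int\frac{k(\zeta_3,\zeta)}{\cro{\Lambda}}\,d\zeta_3\,d\zeta.$$
Since $\varpi(\zeta)/|\zeta|\lesssim1/N_2$, Lemma \ref{lem-res} gives \eqref{op1}.

With $A_\nu=\T_\lambda[F_\nu]$, estimate \eqref{op1} bounds the operator norm of $\sum A_\nu^*A_\nu$. The adjoint of $\T_\lambda[F]$ is $\T_{-\lambda}[\overline F]$ with $N_2$ and $N_3$ exchanged, so $\sum A_\nu A_\nu^*$ is bounded in the same way. Both operators have trace $\lesssim N^3\E\|F\|_{L^2}^2\lesssim\alpha^2N^{12}$. Finally, $\|A^{1/2}\|_{S^q}^q\le\|A\|^{q/2-1}\operatorname{tr}A$ for $A\ge0$. Hence \eqref{nck} with $q$ large gives \eqref{op2}.
\end{proof}

We turn to the kernels $I_N$. Let $N_1\le N_2$. Since
$$\omega(\zeta/2+a)+\omega(\zeta/2-a)=\tfrac14\omega(\zeta)+\tfrac12a\cdot H(\zeta)a,$$
the Fourier transform of $I_{N_1}(t,\cdot-\bar y_1)I_{N_2}(t,\cdot-\bar y_2)$ is
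\begin{equation}\label{prod}
(2\pi)^{-3}e^{it\omega(\zeta)/4-i\zeta\cdot(\bar y_1+\bar y_2)/2}\,S(t,\bar y_2-\bar y_1,\zeta),
\end{equation}
where
$$S(t,\bar y,\zeta)=\int e^{i(ta\cdot H(\zeta)a/2+\bar y\cdot a)}\psi_{N_1}(\zeta/2+a)\psi_{N_2}(\zeta/2-a)\,da.$$

\begin{lemma}\label{lem-S}
For $t>0$, $\lambda\ne0$ and any interval $J\subset[\tau,2\tau]$,
\begin{gather}
\label{S1}|S(t,\bar y,\zeta)|\lesssim\min\big(N_1^3,|t^3\det H(\zeta)|^{-1/2}\big),\\
\label{S2}\Big|\int_Je^{-it\lambda}S(t,\bar y,\zeta)\,dt\Big|\lesssim\tau^{-1}|\lambda\det H(\zeta)|^{-1/2}.
\end{gather}
\end{lemma}

\begin{proof}
The Fourier transform of the cutoff in $S$ is bounded in $L^1$. By the Fresnel formula, $S$ is thus an integral of functions $|t^3\det H|^{-1/2}e^{ic/t}$, $c\in\R$, against a measure of bounded mass which does not depend on $t$. This gives \eqref{S1}, the bound $N_1^3$ being trivial.

For \eqref{S2}, rescale to $t\in[1,2]$. The phase becomes $-\lambda\tau t+c'/t$. If $|c'|\le|\lambda\tau|/2$, its derivative is monotone and of modulus $\gtrsim|\lambda\tau|$. Otherwise its second derivative has modulus $\gtrsim|\lambda\tau|$. In both cases van der Corput's lemma gains a factor $|\lambda\tau|^{-1/2}$.
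\end{proof}

Integration by parts gives, for all $k$ and for any fixed $C_0^\infty$ symbol in place of $\psi$,
\begin{equation}\label{tail}
|I_N(t,\bar x)|\lesssim_kN^3(N|\bar x|)^{-k}\qquad\text{if }|\bar x|\gg N^2|t|.
\end{equation}
We also have the dispersive estimate (compare \cite{LS,RV})
\begin{equation}\label{disp}
\|\partial_xU(t)g\|_{L^\infty}\lesssim t^{-4/3}\|g\|_{L^1},\qquad t>0.
\end{equation}
Indeed, after integration in $(\eta,\mu)$, the kernel of $\partial_xU(t)$ is $ct^{-1}\int e^{i\varphi(\xi)}d\xi$ with $\varphi=x\xi+t\xi^3-(y^2+z^2)/(4t\xi)$. Since $\varphi'''\ge6t$, van der Corput's lemma applies on each half-line.

\begin{lemma}\label{lem-I}
Let $0<t_0<T$. With time restricted to $[t_0,T]$,
$$\|I_N^2\|_{L^\infty_xL^2_{yzt}}\lessapprox N^{-1},\qquad\|I_N^2\|_{L^1_xL^2_{yzt}}\lessapprox N.$$
\end{lemma}

\begin{proof}
We may assume $N\ge2$. The second bound follows from the first and \eqref{tail}. If $|x|\ll t_0N^2$, the phase of $I_N$ is non-stationary in $\xi$, so $I_N=O(N^{-k})$ for all $k$. Combined with \eqref{tail}, this settles such $x$.

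By \eqref{prod}, \eqref{S1} and \eqref{det}, for $t\ge t_0$ and small $\gamma>0$,
$$\|I_N(t)\|_{L^4}^4\lesssim N^{6\gamma}\int_{|\zeta|\lesssim N}|\det H(\zeta)|^{\gamma-1}d\zeta\lesssim N^{9\gamma}.$$
For $1\le\vartheta\le2$, let $I^\vartheta$ be the kernel of $U(t)\psi(\vartheta D/N)$. The same bound holds for $I^\vartheta$ and $\partial_\vartheta I^\vartheta$, and hence for $I^*=\sup_\vartheta|I^\vartheta|$. Now $I_N(t,\bar x)=\vartheta^3I^\vartheta(\vartheta^3t,\vartheta\bar x)$. Averaging in $\vartheta$, we get for $|x|\gtrsim N^2$
$$\int_{t_0}^T\!\!\iint|I_N|^4\,dy\,dz\,dt\lesssim\frac1{|x|}\int_{t_0}^{8T}\|I^*(t)\|_{L^4}^4\,dt\lessapprox N^{-2}.\qedhere$$
\end{proof}

\section{Estimates for the second iterate}\label{sec-it}

We begin with the mean of $\Psi$, which is
$$m(t)=\int_0^tU(t-t')G(t')\,dt',\qquad G=-\frac12\sum_{N_1,N_2}\partial_x\E[v_{N_1}v_{N_2}].$$

\begin{lemma}\label{lem-mean}
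The series defining $G$ converges absolutely in $L^1((0,\infty),L^2)$, and $\|G(t)\|_{L^2}\lesssim1/t$.
\end{lemma}

\begin{proof}
Let $N_1\le N_2$ and $c_N=\|\rho_N\|_{H^3}$. We have
$$\E[v_{N_1}v_{N_2}]=(N_1N_2)^{-1/2}(I_{N_1}I_{N_2})*(\rho_{N_1}\rho_{N_2}),$$
and $|\F(\rho_{N_1}\rho_{N_2})|\lesssim c_{N_1}c_{N_2}\cro{\zeta}^{-3}$. By \eqref{S1},
\begin{equation}\label{dom}
|S(t,0,\zeta)|\lesssim N_1^3\cro{N_1^2t}^{-5/4}\big(1+|\det H(\zeta)|^{-5/12}\big).
\end{equation}
The function $\xi\cro{\zeta}^{-3}(1+|\det H|^{-5/12})$ belongs to $L^2$ by \eqref{det}. Therefore
$$\|\partial_x\E[v_{N_1}v_{N_2}](t)\|_{L^2}\lesssim c_{N_1}c_{N_2}(N_1/N_2)^{1/2}N_1^2\cro{N_1^2t}^{-5/4},$$
and both claims follow from \eqref{hyp} and Schur's test.
\end{proof}

The fluctuation is decomposed as $\Psi-m=\sum_\nn\Psi_\nn$. Here $\nn=(N_1,N,M,r)$ has dyadic entries with $N_1\le N$, and
$$\Psi_\nn(t)=-c_\nn\int_{[0,t]\cap J_\nn}U(t-t')P_M\partial_x\big(v_{N_1}v_N-\E[v_{N_1}v_N]\big)dt'.$$
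The constant $c_\nn$ is $1/2$ if $N_1=N$ and $1$ otherwise. The interval $J_\nn$ is $[0,N^{-2}]$ if $r=1$, and $[0,T]\cap N^{-2}(r/2,r]$ if $r\ge2$. We set $L=\min(N_1,M)$. For nonzero terms we have
$$M\lesssim N,\qquad N_1M\sim LN,\qquad r\lesssim N^2.$$
There are $\lessapprox1$ such terms for each $N$, so any negative power of $N$ is summable over $\nn$.

Given $0<\delta\le1/4$, we say that $\nn$ is \emph{early} if
\begin{equation}\label{early}
LM>N^{1+\delta/2}\qquad\text{and}\qquad r\le NL^{-1/2}.
\end{equation}
In that case $r\le N<M^2$, $L\gtrsim N^{\delta/2}$ and $J_\nn\subset[0,1/N]$. The first proposition below contains \eqref{main-est} and is used for the local theory. The second is used for the global one.

\begin{proposition}\label{prop-loc}
Let $\delta\le\delta_1\le1/4$, and let $(b,b')$ be $\eps$-admissible with $\eps\le\delta_1/1000$. Denote by $\|Z\|_\M$ the norm of the operator
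$$w\mapsto\one_{[0,T]}\partial_x(Zw),\qquad X^{-(1+\delta_1)/2,b}\to X^{-\delta_1,b'}.$$
Each of the following quantities has expectation $\lesssim N^{-\delta_1/20}$:
\begin{enumerate}
\item $\|\Psi_\nn\|_{X^{-\delta_1,b}_{[0,T]}}$, if $\nn$ is not early;
\item $\|\Psi_\nn\|_{X^{-(1+\delta_1)/2,b}_{[0,T]}}$, if $\nn$ is early;
\item $\|v_N\|_\M$, and $\|\Psi_\nn\|_\M$ if $\nn$ is early.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop-late}
Let $0<t_0<1$, and let $V$ be the sum of $v$ and of the early terms $\Psi_\nn$ with $N\ge1/t_0$. Almost surely, $V$ solves the linear equation on $[t_0,T]$, and
$$\partial_xV\in L^1([t_0,T],L^\infty),\qquad\partial_x(V^2)\in L^2([t_0,T],H^{-\delta}).$$
\end{proposition}

Both will follow from estimates on the random functions
$$F_{\nn,\lambda}=\int_{J_\nn}e^{-it\lambda}U(-t)P_M\big(v_{N_1}v_N-\E[v_{N_1}v_N]\big)dt.$$
Let $W'$ be an independent copy of $W$, and let $f'_{N_1}$, $v'_{N_1}$ be built from $W'$. We denote by $F'_{\nn,\lambda}$ the same integral with the bracket replaced by $v'_{N_1}v_N$, and by $\E_W$ the expectation with $W'$ fixed.

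\begin{lemma}\label{lem-F}
Uniformly in $\lambda$,
\begin{align}
\label{Fa}\E\|\partial_xF'_{\nn,\lambda}\|_{L^2}^2&\lessapprox LM/N,\\
\label{Fb}\E\|\partial_xF'_{\nn,\lambda}\|_{L^2}^2&\lessapprox N^2/(Lr^2)\qquad\text{if }M\ge2.
\end{align}
If $M^2\ge N$, there is $\beta=\beta(W')$ with $\E\beta^2\lessapprox LN^{-3}M^{-2}$ such that, for all $g\in L^2$,
\begin{equation}\label{Fc}
\E_W|(F'_{\nn,\lambda},g)|^2\le\beta^2\sum_j\|\rho_N\|_{L^\infty(Q_j)}^2\big\|\cro{(\cdot-j)/r}^{-10}g\big\|_{L^2}^2.
\end{equation}
For the envelope $\rho_N$ of the unprimed factor, these bounds only require $\|\rho_N\|_*\lesssim1$.
\end{lemma}

\begin{proof}
Let $\T=\T_\lambda[f'_{N_1}]$, with $J=J_\nn$ and $(N_2,N_3)=(N,M)$. Then $F'_{\nn,\lambda}=\T\phi$, where $\phi=N^{-1/2}p(D/2N)(\rho_NW)$ is independent of $\T$ and $\E\|\phi\|_{L^2}^2\lesssim N^2$. By \eqref{cov}, Proposition \ref{prop-op} applies to $\T$ with radius $1$ and $\alpha^2\lesssim1/N_1$. Thus \eqref{op1} bounds the left side of \eqref{Fa} by $M^2N_1/N^2\sim LM/N$.

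For $r=1$, \eqref{Fb} follows from \eqref{Fa}. For $r\ge2$, set $\tau=r/(2N^2)$. By \eqref{prod} and the independence of the two noises,
$$\E|\widehat{F'_{\nn,\lambda}}(\zeta)|^2\lesssim\frac{\psi_M(\zeta)^2}{N_1N}\sup_{\bar y}\Big|\int_{J_\nn}e^{-it(\lambda+\frac34\omega(\zeta))}S(t,\bar y,\zeta)\,dt\Big|^2.$$
By Lemma \ref{lem-S}, the supremum is $\lesssim N^{6\gamma}(\tau^2|\det H|\,|\lambda+\frac34\omega|)^{\gamma-1}$ for small $\gamma>0$. Use the coordinates $\varrho=|\zeta|$ and $c=\xi/\varrho$. Uniformly in $\lambda$,
$$\int_{\varrho\sim M}|\lambda+\tfrac34c\varrho^3|^{\gamma-1}d\varrho\lesssim M(|c|M^3)^{\gamma-1}.$$
With \eqref{det}, we obtain
$$\E\|\partial_xF'_{\nn,\lambda}\|_{L^2}^2\lesssim\frac{N^{12\gamma}}{N_1NM\tau^2}\int_{-1}^1|c|^{2\gamma}|4c^2-1|^{\gamma-1}dc,$$
which is \eqref{Fb}.

Finally, if $\T^t$ denotes the transpose,
\begin{equation}\label{var}
\E_W|(F'_{\nn,\lambda},g)|^2=N^{-1}\|\rho_N\T^tg\|_{L^2}^2.
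\end{equation}
To estimate $\T^tg$ on $Q_j$, we split $g$ into its parts inside and outside $B(j,Cr)$. For the inner part, \eqref{op2} gives
$$\E\|\T\|^2\lessapprox N_1/(N^3M)\sim L/(NM)^2.$$
For the outer part, the kernel of $\T$ is
$$\int_{J_\nn}\!\int e^{-it\lambda}I_M(-t,\bar x-\bar z)\,v'_{N_1}(t,\bar z)\,I_N(t,\bar z-\bar y)\,d\bar z\,dt.$$
If $|\bar x-\bar y|\gg r$, then for each $\bar z$ one of the two kernels satisfies \eqref{tail} at a distance $\ge|\bar x-\bar y|/2$. We apply the Cauchy-Schwarz inequality to the other two factors. Since $M\ge N^{1/2}$, the result is $\lesssim N^{-10}|\bar x-\bar y|^{-20}\|f'_{N_1}\|_{L^2}$. Hence \eqref{Fc} holds with $\beta=CN^{-1/2}(\|\T\|+N^{-10}\|f'_{N_1}\|_{L^2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-loc}]
For $t,t'\in[0,T]$ we have $\one_{t'\le t}=\one_{[0,T]}(t-t')$. Hence, on $[0,T]$,
\begin{equation}\label{rep}
\Psi_\nn(t)=U(t)\int\kappa(\lambda)e^{it\lambda}\partial_xF_{\nn,\lambda}\,d\lambda,\qquad|\kappa(\lambda)|\lesssim\cro{\lambda}^{-1},
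\end{equation}
where $\kappa$ is a multiple of the Fourier transform of $\one_{[0,T]}$. By \eqref{dec}, the bounds \eqref{Fa} and \eqref{Fb} hold for $F_{\nn,\lambda}$. One integration by parts in $t$ and Bernstein's inequality also give
\begin{equation}\label{crude}
\E\|\partial_xF_{\nn,\lambda}\|_{L^2}^2\lesssim N^{16}\cro{\lambda}^{-2}.
\end{equation}
We use \eqref{crude} for $|\lambda|\ge N^{10}$ and obtain
$$\E\|\Psi_\nn\|_{X^{0,b}_{[0,T]}}^2\lessapprox N^{20\eps}B,$$
where $B$ is the right side of \eqref{Fa} or, if $M\ge2$, that of \eqref{Fb}.

Suppose that $LM\le N^{1+\delta/2}$, and take $B=LM/N$. Then $M^{-\delta_1}B^{1/2}$ is at most $N^{-\delta_1/12}$ if $M\ge N^{1/3}$, and at most $N^{-1/6}$ otherwise. For the other indices which are not early, $M>N^{1/2}$ and \eqref{Fb} allows $B\le1$. This proves the first claim. The second follows from $LM/N\le M$ and $M>N^{1/2}$.

For the third claim, let $Z$ be either $v_M$ or an early term $\Psi_\nn$ with output frequency $M$. Fix $N_2,N_3$, let $N_*=\max(M,N_2,N_3)$, and set
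$$A_{\lambda'}\phi=\int_0^Te^{-it\lambda'}U(-t)P_{N_3}\big(Z(t)\,U(t)P_{N_2}\phi\big)dt.$$
We show that, uniformly in $\lambda'$,
\begin{equation}\label{A}
\E\|A_{\lambda'}\|^2\lessapprox\frac{M}{N_*^3\min(N_2,N_3)}.
\end{equation}
For $Z=v_M$, this follows from \eqref{cov} and \eqref{op2}. For $Z=\Psi_\nn$, \eqref{rep} gives
$$A_{\lambda'}=\int\kappa(\lambda)\,\T_{\lambda'-\lambda}[\partial_xF_{\nn,\lambda}]\,d\lambda.$$
The region $|\lambda|\ge N_*^{30}$ is negligible by \eqref{crude}. Elsewhere we use Minkowski's inequality, replace $F_{\nn,\lambda}$ by $F'_{\nn,\lambda}$ thanks to \eqref{dec}, and fix $W'$. The operator $\partial_xp(D/2M)$ has norm $O(M)$ for $\|\cdot\|_{(r)}$. So by \eqref{Fc}, the Gaussian function $\partial_xF'_{\nn,\lambda}$ satisfies \eqref{noise} with $\alpha=CM\beta$. By \eqref{early} we have $r\le N_*^2$ and
$$\E[\alpha^2r^2]\lessapprox Lr^2N^{-3}\le N^{-1}\lesssim M^{-1}.$$
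Thus \eqref{op2} gives \eqref{A} again.

By the Cauchy-Schwarz inequality in the modulation variables, the norm of $w\mapsto\one_{[0,T]}P_{N_3}(ZP_{N_2}w)$ from $X^{0,b}$ to $X^{0,-b}$ is at most
$$C\Big(\iint\|A_{\lambda_3-\lambda_2}\|^2\cro{\lambda_2}^{-2b}\cro{\lambda_3}^{-2b}\,d\lambda_2\,d\lambda_3\Big)^{1/2}.$$
Its norm from $X^{0,b}$ to $X^{0,0}$ is at most $\|Z\|_{L^\infty([0,T]\times\R^3)}$, which is $O(M^3)$ in $L^2(\Omega)$ by Bernstein's inequality. We interpolate to reach $X^{0,b'}$. The second bound enters with exponent $1+b'/b\le4\eps$, so we lose at most $N_*^{20\eps}$.

Since $MN_3^2/(N_*^3\min(N_2,N_3))\le N_3/(N_*N_2)$, the contribution of $(N_2,N_3)$ to $\E\|Z\|_\M$ is
$$\lessapprox N_*^{20\eps}N_2^{\delta_1/2}N_3^{-\delta_1}(N_3/N_*)^{1/2}\le N_*^{20\eps-\delta_1/2}.$$
Summing over $N_2$ and $N_3$, we get $\E\|Z\|_\M\lesssim M^{-\delta_1/4}$. This suffices, since $M>N^{1/2}$ for early terms.
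\end{proof}

It follows that, almost surely, $\sum\Psi_\nn$ converges absolutely in $X^{-(1+\delta_1)/2,b}_{[0,T]}$. As $\delta_1$ is arbitrary, $\Psi$ is well defined and continuous in $H^s$ for all $s<-1/2$. By \eqref{kato}, the series defining $v$ and $\Psi$ converge in $L^2_{loc}$. Hence all the products that we estimate term by term agree with the pointwise products, and $\Psi_t+\Delta\Psi_x=-\frac12\partial_x(v^2)$ in distributions.

\begin{proof}[Proof of Proposition \ref{prop-late}]
Time is restricted to $[t_0,T]$. There, each $\Psi_\nn$ occurring in $V$ equals $-c_\nn U(t)\partial_xF_{\nn,0}$, so $V$ is a free wave. For a term $Z$ of $V$, of frequency $M$, set $\V[Z]=\E|Z(t,\bar x)|^2$. We first prove
\begin{equation}\label{VZ}
\|\V[Z]\|_{L^\infty_xL^2_{yzt}}\lessapprox M^{-2},\qquad\|\V[Z]\|_{L^1_xL^2_{yzt}}\lessapprox1.
\end{equation}
For $Z=v_M$ this follows from Lemma \ref{lem-I}, because $\V[v_M]=M^{-1}I_M^2*\rho_M^2$.

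For $Z=\Psi_\nn$, write $Z(t,\bar x)=-c_\nn(F_{\nn,0},k(t,\bar x-\cdot))$, where $k$ is the kernel of $\partial_xU(t)p(D/2M)$. By \eqref{tail} and \eqref{disp}, $|k(t,\bar x)|\lesssim\cro{\bar x/M^2}^{-5}$. By \eqref{dec} and \eqref{var},
$$\V[Z]\le4\sum_j\|\rho_N\|_{L^\infty(Q_j)}^2\V_j,$$
where $\V_j$ is the variance of $U(t)\partial_xF'_{\nn,0}$ when the unprimed envelope is replaced by $\one_{Q_j}$. Since $r\le M^2$, \eqref{Fc} gives
\begin{equation}\label{Vj}
\V_j(t,\bar x)\lessapprox\frac{Lr^3}{N^3M^2}\cro{(\bar x-j)/M^2}^{-10}.
\end{equation}
On the other hand, \eqref{kato} and \eqref{Fb} give $\|\V_j\|_{L^\infty_xL^1_{yzt}}\lessapprox N^2/(M^2Lr^2)$. The geometric mean of these two bounds is
$$\|\V_j\|_{L^2_{yzt}}\lessapprox M^{-2}(r/N)^{1/2}\cro{(x-j_1)/M^2}^{-5},$$
and \eqref{VZ} follows since $r\le N$.

Let $Z_1,Z_2$ be two terms of $V$, with frequencies $M_1\le M_2$. The equivalence of moments and \eqref{VZ} give
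$$\E\|Z_1Z_2\|_{L^2_{t\bar x}}^2\lesssim\iint\V[Z_1]\V[Z_2]\,d\bar x\,dt\lessapprox M_2^{-2}.$$
Hence $\E\|\partial_x(Z_1Z_2)\|_{L^2_tH^{-\delta}}\lessapprox M_2^{-\delta}$. There are $\lessapprox1$ pairs for each $M_2$, so the claim on $\partial_x(V^2)$ follows.

Finally, if $Y$ is a term of $V$ or its $x$-derivative, Bernstein's inequality and the equivalence of moments give, for large $q$,
$$\E\|Y(t)\|_{L^\infty}\lesssim M^{3/q}\|\V[Y](t)\|_{L^\infty}^{1/2-1/q}\big(\E\|Y(t)\|_{L^2}^2\big)^{1/q}.$$
The last expectation is bounded by a fixed power of $M$. By \eqref{disp} we have $\V[\partial_xv_M]\lesssim1/M$, so that $\E\|\partial_xv_M(t)\|_{L^\infty}\lessapprox M^{-1/2}$. By \eqref{Vj} and \eqref{early},
$$\E\|\partial_x\Psi_\nn(t)\|_{L^\infty}\lesssim M\,\E\|\Psi_\nn(t)\|_{L^\infty}\lessapprox L^{-1/4}\lesssim N^{-\delta/8}.$$
Both bounds are summable.
\end{proof}

\section{Proofs of Theorems \ref{th-global}, \ref{th-local} and \ref{th-sharp}}\label{sec-th}

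We use the results of Section \ref{sec-it} for countably many values of the parameters, and we fix a sample for which they all hold. Constants may now depend on this sample. The function $u=v+\Psi+w$ solves \eqref{zk} if and only if
\begin{equation}\label{eqw}
w=U(t)w_0-\frac12\int_0^tU(t-t')\partial_x\big(w^2+2(v+\Psi)w+(2v+\Psi)\Psi\big)dt'.
\end{equation}

\subsection{Local well-posedness}\label{sec-lwp}
Let $\delta=\delta_1=\min(|\sigma|,1/4)$, and let $(b,b')$ be $\eps$-admissible with $\eps\le\min(\delta/1000,\sigma+1/2)$. Write $\Psi=h+\ell+m$, where $h$ is the sum of the early terms and $\ell$ that of the others. By Proposition \ref{prop-loc},
\begin{equation}\label{norms}
\|v\|_\M+\|h\|_\M+\|h\|_{X^{-(1+\delta)/2,b}_{[0,T]}}+\|\ell\|_{X^{-\delta,b}_{[0,T]}}<\infty.
\end{equation}
The function $m=\int_0^T\one_{t>t'}U(t-t')G(t')\,dt'$ is a superposition of truncated free waves, and time truncations are bounded on $X^{\sigma,b'}$. So in \eqref{HK} and in the definition of $\M$, we may treat $m$ as an element of $X^{0,b}$ of norm $\lesssim\|G\|_{L^1_tL^2}$.

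We estimate the products containing a factor $v$ or $h$ by means of the $\M$ norm, and the others by \eqref{HK}. Since $-1/2<\sigma\le-\delta$, we get
\begin{equation}\label{coef}
\begin{split}
\|\one_{[0,T]}\partial_x((v+\Psi)w)\|_{X^{\sigma,b'}}&\le C\|w\|_{X^{\sigma,b}},\\
\|\one_{[0,T]}\partial_x((2v+\Psi)\Psi)\|_{X^{\sigma,b'}}&\le C.
\end{split}
\end{equation}
Consider \eqref{eqw} on an interval $J\subset[0,T]$, with data of $H^\sigma$ norm at most $A$ at its left endpoint, $A\ge1$. By \eqref{duh}, \eqref{HK} and \eqref{coef}, the right side is a contraction on a ball of $X^{\sigma,b}_J$ of radius $\sim A$, provided that
\begin{equation}\label{life}
|J|\le cA^{-1/\theta}.
\end{equation}
The fixed point is a Lipschitz function of the data, and of the operator and the source term in \eqref{coef}. The factor $|J|^\theta$ gives uniqueness in the whole space $X^{\sigma,b}_J$. As $b$ may be taken arbitrarily close to $1/2$, Theorem \ref{th-local} follows.

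\subsection{Global well-posedness}
Let $\delta_1=1/24$, and fix an $\eps$-admissible pair with $\eps=\delta_1/1000$. With $\theta=1+b'-b$, set
$$n=3+1/\theta,\qquad\delta=1/(16n)<\delta_1.$$
Let $w_0$ range over a bounded set of $L^2$. Theorem \ref{th-local} with $\sigma=-\delta$ gives a rational $t_0\in(0,1)$ such that $w(t_0)$ is bounded in $H^{-\delta}$. By uniqueness, this solution coincides with the one constructed in $X^{-\delta_1,b}$. Suppose that the latter exists on $[0,t_1]$, with $t_0\le t_1\le T$.

Take $V$ from Proposition \ref{prop-late}. The difference $v+\Psi-V$ consists of $m$, of the terms which are not early, and of finitely many early terms. By Lemma \ref{lem-mean} and Proposition \ref{prop-loc}, it belongs to $X^{-\delta_1,b}_{[t_0,T]}$. The same results with $\delta$ in place of $\delta_1$ show that it belongs to $C([0,T],H^{-\delta})$. Hence $\tilde w=u-V$ is bounded in $H^{-\delta}$ at time $t_0$, and on $[t_0,t_1]$ it solves
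$$\tilde w_t+\Delta\tilde w_x+\tfrac12\partial_x(\tilde w^2+2V\tilde w+V^2)=0.$$
It suffices to bound
$$A=1+\sup_{[t_0,t_1]}\|\tilde w\|_{H^{-\delta_1}}$$
independently of $t_1$. By \eqref{life}, $[t_0,t_1]$ is a union of $O(A^{1/\theta})$ intervals $J$ such that $\|\tilde w\|_{X^{-\delta_1,b}_J}\lesssim A$.

Let $\Pi=p(D/K)$ and $g=\Pi^2\tilde w$. The increment of $\|\Pi\tilde w\|_{L^2}^2$ over such an interval, or over a subinterval, is
\begin{equation}\label{incr}
-\int_J\!\int\partial_x(\tilde w^2+2V\tilde w+V^2)\,g\,d\bar x\,dt.
\end{equation}
The integral is understood in the duality between $X^{-\delta_1,b'}$ and $X^{\delta_1,-b'}$, and the identity follows by mollifying $U(-t)\Pi\tilde w$ in time.

We start with the term $\tilde w^2$, for which we may assume by density that $\tilde w$ is smooth. After symmetrization, its symbol on $\zeta_1+\zeta_2+\zeta_3=0$ is a multiple of
$$\sum_i\xi_i\pi_i=\xi_1(\pi_1-\pi_2)+\xi_3(\pi_3-\pi_2),\qquad\pi_i=p(\zeta_i/K)^2.$$
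We may restrict to the region $|\zeta_1|\ge|\zeta_2|\ge|\zeta_3|$. Both terms on the right vanish unless $|\zeta_1|\ge K$, and $|\pi_1-\pi_2|\lesssim|\zeta_3|/|\zeta_1|$. They are therefore $O(\cro{\zeta_1}^{-1/4}\mathfrak h_1)$ and $O(\cro{\zeta_1}^{-1/4}\mathfrak h_3)$ respectively, where
$$\mathfrak h_i=|\xi_i|\cro{\zeta_i}^{-1/2}\big(\cro{\zeta_1}\cro{\zeta_2}\cro{\zeta_3}\big)^{1/4}.$$
By duality, \eqref{HK} with $s=-1/4$ says that the trilinear form with symbol $\mathfrak h_i$ is bounded when the $i$-th factor is in $X^{0,-b'}$ and the other two are in $X^{0,b}$. We attach $\one_J$ to the $i$-th factor and take moduli on the Fourier side. The contribution of $\tilde w^2$ to \eqref{incr} is then
$$\lesssim K^{-1/4+3\delta_1}A^3=K^{-1/8}A^3.$$

In the term $V\tilde w$, we write $\tilde w=g+(1-\Pi^2)\tilde w$. For the first part, an integration by parts gives
$$\Big|2\int\partial_x(Vg)\,g\,d\bar x\Big|=\Big|\int V_x\,g^2\,d\bar x\Big|\le\|V_x\|_{L^\infty}\|\Pi\tilde w\|_{L^2}^2.$$
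Since $\|V\|_\M<\infty$, the second part contributes at most
$$C\|(1-\Pi^2)\tilde w\|_{X^{-1/2,b}_J}\|\one_Jg\|_{X^{\delta_1,-b'}}\lesssim K^{-1/2+3\delta_1}A^2\le K^{-1/8}A^3.$$
Lastly,
$$\Big|\int\partial_x(V^2)\,g\,d\bar x\Big|\lesssim\|\partial_x(V^2)\|_{H^{-\delta}}\big(K^{2\delta}+\|\Pi\tilde w\|_{L^2}^2\big).$$

We sum over the intervals. Gronwall's lemma and Proposition \ref{prop-late} give, for every $K$,
$$\sup_{[t_0,t_1]}\|p(D/K)\tilde w\|_{L^2}^2\lesssim K^{2\delta}+K^{-1/8}A^n.$$
For $K\ge K_0\sim A^{8n}$, the right side is $\lesssim K^{2\delta}$. Hence
$$A\lesssim K_0^\delta+\sum_{K>K_0}K^{\delta-\delta_1}\lesssim A^{8n\delta}=A^{1/2}.$$
Thus $A$ is bounded, uniformly in $t_1$ and $w_0$, and the solution extends to $[0,T]$.

A bounded number of steps of length \eqref{life} now covers $[0,T]$, which gives the Lipschitz dependence. Truncating \eqref{data} removes the tails of absolutely convergent series in \eqref{norms} and in Lemma \ref{lem-mean}. So the operator and the source term in \eqref{coef} converge in norm, and over these steps the corresponding solutions converge to $u$. By uniqueness, they are the global smooth solutions of \cite{MP}. Theorem \ref{th-global} is proved.

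\subsection{Ill-posedness below $H^{-1}$}
We apply the above to the datum consisting of the single term $f_N=N^{-1/2}P_N(\rho W)$, $N\ge2$, and we call $m^N$ the mean of its second iterate. Note that $\frac12a\cdot H(\zeta)a=\zeta\cdot\nabla\omega(a)$. By \eqref{prod} and a change of variables, the Fourier transform of $U(-t)m^N(t)$ is
$$-\frac{i\xi\,\widehat{\rho^2}(\zeta)}{2(2\pi)^3}\int_0^{N^2t}\!\!\int e^{i\tau\left(\zeta\cdot\nabla\omega(a)-\frac{3\omega(\zeta)}{4N^2}\right)}\psi\Big(\frac\zeta{2N}+a\Big)\psi\Big(\frac\zeta{2N}-a\Big)da\,d\tau.$$
By \eqref{dom} and dominated convergence, $m^N(t)\to U(t)\Theta$ in $L^2$ for each $t>0$, where
$$\Theta=-\frac{1}{2(2\pi)^3}\,\partial_x\int_0^\infty\!\!\int\rho^2\big(\bar x+\tau\nabla\omega(a)\big)\psi(a)^2\,da\,d\tau.$$
The function being differentiated is not identically zero. It vanishes for large positive $x$, because $\partial_1\omega\ge1/4$ on $\supp\psi$. Hence $\Theta\ne0$.

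Take $\sigma=-1/4$ in Subsection \ref{sec-lwp}. By Proposition \ref{prop-loc}, the quantity \eqref{norms} associated with $f_N$ has expectation $\lessapprox N^{-1/80}$. So it tends to zero almost surely, and so does $\|f_N\|_{H^{-2}}$. By Lemma \ref{lem-mean}, the constants in \eqref{coef} are then bounded in $N$.

Let $u^N$ be the solution with data $f_N+w_0$, where $w_0\in H^\infty$ is real. Its remainder satisfies $\|w(t)-U(t)w_0\|_{H^\sigma}\lesssim t^\theta$ for small $t$, uniformly in $N$. Therefore, almost surely and for all such $w_0$,
\begin{equation}\label{jump}
\lim_{t\downarrow0}\ \limsup_{N\to\infty}\|u^N(t)-u^N(0)-\Theta\|_{H^{-2}}=0.
\end{equation}

Suppose that $N_1,\dots,N_{j-1}$ have been chosen, and apply \eqref{jump} with $w_0=\sum_{i<j}f_{N_i}$. We can choose deterministic numbers $0<t_j\le1/j$, and then $N_j>N_{j-1}$, so that the solution $u_j$ with data $\sum_{i\le j}f_{N_i}$ satisfies
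$$\mathbb P\big(\|u_j(t_j)-u_j(0)-\Theta\|_{H^{-2}}>1/j\big)\le2^{-j}.$$
By the Borel-Cantelli lemma, $u_j(t_j)-u_j(0)\to\Theta\ne0$ almost surely. Along a subsequence converging in some $C([0,T'],H^s)$, $T'>0$, this difference would tend to zero. Finally, $\E\|f_N\|_{H^s}\lesssim N^{s+1}$, so the data converge in $H^s$ for all $s<-1$. This proves Theorem \ref{th-sharp}.

\end{document}
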